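\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}
\title[The sharp threshold for absolute separability]{The sharp threshold for absolute separability\\ and absolute PPT of random induced states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first show that a bipartite state with positive partial transpose (PPT) whose eigenvalues are nearly equal becomes separable after adding a very small multiple of the identity. Under an additional bound on its purity, the state itself is separable.

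We then apply this to random states on $\C^d=\C^p\otimes\C^q$, $p\leq q$, induced by an environment of dimension $s$. We prove that absolute separability and the absolute PPT property have the same sharp threshold, and we determine it for all ratios $p/q$. When $p\to\infty$ it is $s\sim\kappa(p/q)^2p^2d$, where $\kappa$ is given by a variational formula, with $\kappa(0)=2$ and $\kappa(1)=1$. This closes the gap in a theorem of Collins, Nechita and Ye. When $q\ll p^{4/3}$, the two properties coincide with overwhelming probability for every $s$. The method also removes the logarithmic factor from the entanglement threshold of Aubrun, Szarek and Ye.
\end{abstract}
\maketitle

\section{Introduction}

How much can be said about the entanglement of a quantum state from its eigenvalues alone? A state $\rho$ on $\C^d=\C^p\otimes\C^q$, where $2\leq p\leq q$, is \emph{absolutely separable} (ASEP) if $U\rho U^*$ is separable for every unitary $U$. It is \emph{absolutely PPT} (APPT) if every $U\rho U^*$ has positive partial transpose. The first property implies the second. Hildebrand \cite{Hil} characterized the APPT spectra, and Johnston \cite{Joh} proved that the two properties agree when $p=2$. Whether they always agree is a well-known open problem \cite{AJR,AKW,Tran}. For $p\geq3$, absolute separability is usually certified by sufficient conditions. The main ones are the ball $\tr\rho^2\leq1/(d-1)$ of Gurvits and Barnum \cite{GB}, the condition $\lambda_{\max}/\lambda_{\min}\leq(p+1)/(p-1)$ of Kondra et al.\ \cite{KBNKB}, and Tran's refinement of the latter \cite{Tran}, which uses the $p$ most extreme eigenvalues on each side.

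In large dimension, such properties are naturally compared on \emph{random induced states}. These are the partial traces over $\C^s$ of uniformly distributed pure states on $\C^d\otimes\C^s$, and their law is denoted by $\mu_{d,s}$. Collins, Nechita and Ye \cite{CNY} showed that the APPT property appears when $s$ is of order $p^2d$. They found the sharp threshold $(p+\sqrt{p^2-1})^2d$ for fixed $p$, and $4p^2d$ for $1\ll p\ll q$. In these two regimes, the criterion of \cite{KBNKB} gives the same threshold for ASEP.

When the two factors have comparable dimensions, $p/q\to\tau\in(0,1]$, the known estimates do not match. In units of $p^2d$, the result of \cite{CNY} places the APPT transition between an explicit constant $4C_\tau$ and $4$; for instance $4C_1=64/(9\pi^2)\approx0.72$. The Gurvits--Barnum ball is entered at $s\sim d^2$ (see \cite{JLN}), and the criteria of \cite{KBNKB,Tran} are met at $s\sim4p^2d$. Together, these results confine both transitions to the interval
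\begin{equation}\label{eq:old}
[\,4C_\tau,\ \min(4,1/\tau)\,],
\end{equation}
which has positive length for every $\tau>0$. Our aim is to locate the two transitions exactly.

The main difficulty is to prove separability right up to the point where the PPT property fails. We do this with the following deterministic result, in which $X^\Gamma$ denotes the partial transpose of $X$.

\vskip 2mm
\noindent{\bf Theorem A.} {\em Let $X$ be a Hermitian operator on $\C^p\otimes\C^q$ such that $I+X^\Gamma\geq0$.
\begin{itemize}
\item[(i)] The operator $(1+5p\|X\|^2)I+X$ is separable.
\item[(ii)] If $p\|X\|^2(1+\|X\|_2)^6\leq c$, where $c>0$ is an absolute constant, then $I+X$ itself is separable.
\end{itemize}}
\vskip 2mm

To describe the threshold, let $S$ be a standard semicircular random variable, and define the decreasing function $\gamma:[0,1]\to[0,2]$ by $\P(|S|>\gamma(t))=t$. For a function $h\geq0$ on $[0,1]^2$, let $h^*$ be its nonincreasing rearrangement on $[0,1]$. Writing $(f\otimes f)(u,v)=f(u)f(v)$, we put
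\begin{equation}\label{eq:kappa}
\kappa(\tau)=\sup\left\{\int_0^1(f\otimes f)^*(t)\,\gamma(\tau t)\,dt\ :\ f\geq0,\ \int_0^1f^2=1\right\}
\end{equation}
for $0\leq\tau\leq1$, and
\begin{equation}\label{eq:sstar}
s_*=s_*(p,q)=\frac{\kappa(p/q)^2}{4}\left(p+\sqrt{p^2-1}\right)^2d.
\end{equation}

\vskip 2mm
\noindent{\bf Theorem B.} {\em For every $\e\in(0,1)$ there are $b>0$ and $d_0$ such that, whenever $2\leq p\leq q$ and $d=pq\geq d_0$, a random state $\rho$ with law $\mu_{d,s}$ satisfies the following.
\begin{itemize}
\item[(i)] If $s\geq(1+\e)s_*$, then $\rho$ is absolutely separable with probability at least $1-e^{-bd}$.
\item[(ii)] If $s\leq(1-\e)s_*$, then $\rho$ is not APPT with probability at least $1-e^{-bd}$.
\end{itemize}
The function $\kappa$ is continuous and nonincreasing, with $\kappa(0)=2$ and $\kappa(1)=1$. In particular, for $p=q$ the common threshold is $s\sim d^2$.}
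\vskip 2mm

For $0<\tau<1$ the constant $\kappa(\tau)^2$ lies strictly inside the interval \eqref{eq:old}, so neither of the earlier bounds is sharp. We do not have a closed form for it in this range, but it can be computed to any prescribed accuracy by \eqref{eq:kappan} below. If the two factors are not too unbalanced, ASEP and APPT agree even inside the critical window.

\vskip 2mm
\noindent{\bf Theorem C.} {\em There is an absolute constant $c>0$ with the following properties.
\begin{itemize}
\item[(i)] Every APPT state with $\|d\rho-I\|\leq c\,p\,q^{-3/2}$ is absolutely separable.
\item[(ii)] If $q\leq cp^{4/3}$, then for every $s$, a random state with law $\mu_{d,s}$ is APPT but not absolutely separable with probability at most $e^{-cd}$.
\end{itemize}}
\vskip 2mm

We do not settle whether every APPT state is absolutely separable. Theorem C does imply that this holds for all but a vanishing fraction of the APPT spectra on $\C^p\otimes\C^p$ (Corollary \ref{cor:volume}). Theorem A also has a consequence for ordinary separability. Aubrun, Szarek and Ye \cite{ASY} showed that its threshold lies between $cpd$ and $Cpd\log^2d$, and we prove that the logarithm can be removed (Corollary \ref{cor:sep}).

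Throughout, $2\leq p\leq q$ and $d=pq$. We write $c,C,C_0,\dots$ for positive absolute constants; those without an index may differ between occurrences. The operator norm is $\|\cdot\|$, the Hilbert--Schmidt norm is $\|\cdot\|_2$, traces are not normalized, and $I$ is the identity of the appropriate size. The eigenvalues of a Hermitian matrix $X$ are listed as $\lambda_1(X)\geq\lambda_2(X)\geq\cdots$.

Section \ref{sec:sep} contains the proof of Theorem A. In Section \ref{sec:abs} we combine it with Hildebrand's criterion to compare the two absolute properties. Section \ref{sec:threshold} studies the function $\kappa$ and proves the results on random states.

\section{Separability of PPT operators near the identity}\label{sec:sep}

The two parts of Theorem A are proved here in slightly stronger forms, as Theorems \ref{thm:approx} and \ref{thm:exact}. This section does not use random matrix theory.

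\subsection{Notation and preliminary facts}

An operator on $\C^p\otimes\C^q$ is \emph{separable} if it is a finite sum of operators $uu^*\otimes vv^*$. The separable operators form a closed convex cone. In particular, the expectation of an integrable separable random operator is separable.

Let $E_{ij}=e_ie_j^*$ be the matrix units on $\C^p$. For $A=\sum E_{ij}\otimes A_{ij}$ and $u,v\in\C^p$ we set
$$A^\Gamma=\sum_{i,j}E_{ij}\otimes A_{ji},\qquad \tr_1A=\sum_iA_{ii},\qquad A[u,v]=\sum_{i,j}\bar u_iv_jA_{ij}.$$
The map $A\mapsto A^\Gamma$ preserves separability, the partial trace $\tr_1$ and the Hilbert--Schmidt norm. For Hermitian $X$, define
$$\eta(X)=\max\left(\|X\|^2,\|\tr_1X^2\|\right)\leq p\|X\|^2.$$
The facts in the next lemma are known. The third is equivalent to the criterion of \cite{KBNKB}; see also \cite{ADMPR,RW}.

\begin{lemma}\label{lem:basic}
Let $A$ be Hermitian and $M\geq0$. Then
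\begin{itemize}
\item[(i)] $\tr_1(A^\Gamma)^2=\tr_1A^2$;
\item[(ii)] $\|M^\Gamma\|\leq\|\tr_1M\|$;
\item[(iii)] $p\|A\|I+A$ is separable.
\end{itemize}
\end{lemma}

\begin{proof}
Both sides of (i) equal $\sum_{i,j}A_{ij}A_{ji}$. The maps $B\mapsto(\tr B)I\pm B^T$ are completely positive, because their Choi matrices are the identity plus or minus the flip. Hence $I\otimes\tr_1M\pm M^\Gamma\geq0$, which gives (ii). For (iii), assume $\|A\|=1$ and write
$$pI+A=\sum_iE_{ii}\otimes(I+A_{ii})+\sum_{i<j}\left[(E_{ii}+E_{jj})\otimes I+E_{ij}\otimes A_{ij}+E_{ji}\otimes A_{ij}^*\right].$$
The contraction $A_{ij}$ is an average of unitaries. When $A_{ij}$ is replaced by a unitary $\sum_k\omega_kv_kv_k^*$, the bracket becomes $\sum_k(e_i+\bar\omega_ke_j)(e_i+\bar\omega_ke_j)^*\otimes v_kv_k^*$.
\end{proof}

\subsection{A Gaussian identity and approximate separability}

\begin{theorem}\label{thm:approx}
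If $X$ is Hermitian and $I+X^\Gamma\geq0$, then $(1+5\eta(X))I+X$ is separable.
\end{theorem}

The proof needs two lemmas. If $H=\sum_kh_kv_kv_k^*$ is the spectral decomposition of a Hermitian $q\times q$ matrix and $z,x\in\C^p$, then the map $V=z\otimes I+x\otimes H$ from $\C^q$ to $\C^p\otimes\C^q$ satisfies
\begin{equation}\label{eq:VV}
\begin{aligned}
VV^*&=zz^*\otimes I+(zx^*+xz^*)\otimes H+xx^*\otimes H^2\\
&=\sum_k(z+h_kx)(z+h_kx)^*\otimes v_kv_k^*.
\end{aligned}
\end{equation}
Thus $VV^*$ is separable. This is the classical dual form of Kadison's inequality (see \cite{GB}). We apply it to Gaussian vectors, with a matrix $H$ that depends on them.

\begin{lemma}\label{lem:identity}
For every Hermitian $A$, the operator
$$\cT(A)=(I+A)^2+\left((A^\Gamma)^2\right)^\Gamma+2\,I\otimes\tr_1A^2$$
is separable. More precisely, $\cT(A)=\E VV^*$ when $z,x$ are independent standard complex Gaussian vectors in $\C^p$ and $H=A[z,x]+A[x,z]$.
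\end{lemma}

\begin{proof}
The Wick formula gives, for every operator $M$,
\begin{equation}\label{eq:wick}
\begin{gathered}
\E\,xx^*\otimes M[x,x]=M+I\otimes\tr_1M,\\
\E\,zx^*\otimes M[z,x]=M,\qquad \E\,zx^*\otimes M[x,z]=0.
\end{gathered}
\end{equation}
So the first two terms in \eqref{eq:VV} have expectations $I$ and $2A$. Integrating over $z$ alone,
$$\E_zH^2=\sum_{i,j,k}\bar x_jx_k\,(A_{ji}A_{ik}+A_{ik}A_{ji})=M[x,x],\qquad M=A^2+\left((A^\Gamma)^2\right)^\Gamma.$$
Since $\tr_1M=2\tr_1A^2$, the third term has expectation $M+2I\otimes\tr_1A^2$.
\end{proof}

The next lemma will absorb the middle term of $\cT(A)$. Its constant does not depend on the dimensions. We bound the best constant in terms of itself, in the spirit of the extrapolation argument for the noncommutative Grothendieck inequality \cite{Pis}.

\begin{lemma}\label{lem:three}
If $0\leq M\leq I$ and $\tr_1M\leq I$, then $3I-M$ is separable.
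\end{lemma}

\begin{proof}
Let $\cM$ be the set of all such $M$. Let $a$ be the least number such that $aI-M$ is separable for every $M\in\cM$. It is finite by Lemma \ref{lem:basic}(iii). If $M\in\cM$, then $M^2\in\cM$ because $M^2\leq M$, and $(M^\Gamma)^2\in\cM$ by Lemma \ref{lem:basic}(i) and (ii). Therefore
$$\cT(-M/2)+\frac14(aI-M^2)+\frac14\left(aI-(M^\Gamma)^2\right)^\Gamma+\frac12\,I\otimes(I-\tr_1M^2)$$
is separable. This operator equals $\frac{3+a}{2}I-M$. Hence $a\leq(3+a)/2$, that is, $a\leq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Put $Y=X^\Gamma$ and $\eta=\eta(X)$, and assume first that $\eta\leq1$. Let $A=(I+Y)^{1/2}-I$. Since $|\sqrt{1+y}-1|\leq|y|$ for $y\geq-1$, we have $A^2\leq Y^2$, and so
$$\tr_1(A^\Gamma)^2=\tr_1A^2\leq\tr_1Y^2=\tr_1X^2\leq\eta I.$$
From $2A=Y-A^2$ and Lemma \ref{lem:basic}(ii) we get $\|A^\Gamma\|\leq(\sqrt\eta+\eta)/2\leq\sqrt\eta$. Lemma \ref{lem:three} now shows that $3\eta I-(A^\Gamma)^2$ is separable. Consequently
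$$(1+5\eta)I+Y=\cT(A)+\left(3\eta I-(A^\Gamma)^2\right)^\Gamma+2\,I\otimes(\eta I-\tr_1A^2)$$
is separable, and so is its partial transpose.

If $\eta>1$, the case just treated applies to $X/\sqrt\eta$ and shows that $6\sqrt\eta\,I+X$ is separable. This suffices, because $6\sqrt\eta\leq1+5\eta$.
\end{proof}

\subsection{Exact separability}

\begin{theorem}\label{thm:exact}
There is an absolute constant $c>0$ such that $I+X$ is separable whenever $X$ is Hermitian, $I+X^\Gamma\geq0$ and $\eta(X)(1+\|X\|_2)^6\leq c$.
\end{theorem}

The operator $I+X^\Gamma$ may be singular, and then all product vectors in a separable decomposition must be orthogonal to its kernel. We therefore adapt the Gaussian construction so that it avoids a given subspace.

Let $\Pi$ be an orthogonal projection of rank $r$ on $\C^p\otimes\C^q$, and put
$$Q=I-\Pi,\qquad \delta=\left(r\,\|\tr_1\Pi\|\right)^{1/2}.$$
Note that $\|\tr_1\Pi\|_2\leq\delta$ and $\|\tr_1\Pi\|\leq\delta^2$. On the real vector space of Hermitian operators $E$ with $E=QEQ$, consider the quotient norm
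$$\|E\|_Q=\min\left\{\|A\|_2+\|F\|_2\ :\ E=Q(A+I\otimes F)Q,\ A=A^*,\ F=F^*\right\}.$$
Let $\cC$ be the closed convex cone of separable operators in this space. Distances to $\cC$ are measured in the norm $\|\cdot\|_Q$.

\begin{lemma}\label{lem:compress}
Assume $\delta\leq1$. Let $A=QAQ$ be Hermitian, and let $F$ be a Hermitian $q\times q$ matrix with $\|F\|_2\leq1$. Then
$$\dist(Q\cT(A)Q,\cC)\leq C_1\delta(1+\|A\|_2)^2,\qquad \dist(Q(I+I\otimes F)Q,\cC)\leq C_1\delta.$$
\end{lemma}

\begin{proof}
We may assume $r\geq1$. Let $z,x,H,V$ be as in Lemma \ref{lem:identity}. For a random matrix $B$, write $\|B\|_{L^2}=(\E\|B\|_2^2)^{1/2}$. The entries of $zz^*-I$ are orthonormal in $L^2$, and so are those of $zx^*$. By Bessel's inequality and $\|\E B\|_2\leq\|B\|_{L^2}$, every random Hermitian $q\times q$ matrix $B$ therefore satisfies
\begin{equation}\label{eq:bessel}
\|Q\,\E(D\otimes B)\,Q\|_Q\leq2\|B\|_{L^2}\quad\text{for }D\in\{zz^*,\ xx^*,\ zx^*+xz^*\}.
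\end{equation}

Write $\Pi=JJ^*$, where $J=\sum_ie_i\otimes J_i$ is an isometry defined on $\C^r$. Then $\sum J_i^*J_i=I$ and $\sum J_iJ_i^*=\tr_1\Pi$. Put $\Lambda_u=\sum\bar u_iJ_i$, so that $J^*(u\otimes v)=\Lambda_u^*v$. Let $R$ be the orthogonal projection onto the range of the $q\times2r$ matrix $\Lambda=(\Lambda_z\ \ \Lambda_x)$, and let $R'=I-R$. If $u$ is in the span of $z$ and $x$, then $\Pi(u\otimes R'v)=0$ for all $v$. By \eqref{eq:VV} and $I+F\geq0$, the operators
$$\Sigma_1=\E\,(I\otimes R')VV^*(I\otimes R'),\qquad \Sigma_2=\E\,zz^*\otimes R'(I+F)R'$$
belong to $\cC$. They differ from the operators of interest by
\begin{equation}\label{eq:errors}
\begin{aligned}
\cT(A)-\Sigma_1&=\E\,zz^*\otimes R+\E\,(zx^*+xz^*)\otimes(H-R'HR')\\
&\qquad+\E\,xx^*\otimes(H^2-R'H^2R'),\\
I+I\otimes F-\Sigma_2&=\E\,zz^*\otimes R+\E\,zz^*\otimes(F-R'FR').
\end{aligned}
\end{equation}

We first compare $R$ with $\Lambda\Lambda^*$. By the orthonormality noted above, each of the four $r\times r$ blocks of $\Lambda^*\Lambda-I$ has squared $L^2$ norm $\sum_{i,j}\|J_i^*J_j\|_2^2=\|\tr_1\Pi\|_2^2$. Hence $\Delta=\|\Lambda^*\Lambda-I\|_2$ satisfies $\E\Delta^2\leq4\delta^2$. Since $\Lambda\Lambda^*$ and $\Lambda^*\Lambda$ have the same nonzero eigenvalues,
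$$\|R-\Lambda\Lambda^*\|_2\leq\Delta,\qquad \|\Lambda\|\leq1+\Delta.$$
Moreover $\Lambda\Lambda^*=\Pi[z,z]+\Pi[x,x]$, so \eqref{eq:wick} gives $\E\,zz^*\otimes\Lambda\Lambda^*=\Pi+2I\otimes\tr_1\Pi$. Using $Q\Pi Q=0$ and \eqref{eq:bessel}, we obtain
\begin{equation}\label{eq:R}
\|Q\,\E(zz^*\otimes R)\,Q\|_Q\leq2\delta+4\delta=6\delta.
\end{equation}

Next we show that $H\Lambda$ and $F\Lambda$ are small. Since $AJ=0$, we have $\sum_jA_{ij}J_j=0$ for each $i$, and therefore
$$H\Lambda_z=\sum_{i,j,k}\bar z_ix_j\bar z_k\,A_{ij}J_k+\sum_{i,j,k}\bar x_i\,(zz^*-I)_{jk}\,A_{ij}J_k.$$
By the Wick formula, the squared $L^2$ norm of each of these sums is at most twice
$$\sum_{i,j,k}\|A_{ij}J_k\|_2^2=\tr\left((\tr_1A^2)(\tr_1\Pi)\right)\leq\delta^2\|A\|_2^2.$$
The same holds for $H\Lambda_x$. Thus $\|H\Lambda\|_{L^2}\leq4\delta\|A\|_2$. We also have
$$\|H\|_{L^2}^2=2\|A\|_2^2,\qquad \|F\Lambda\|_{L^2}^2=2\tr(F^2\tr_1\Pi)\leq2\delta^2.$$

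For $B=H$ or $B=F$, writing $R=\Lambda\Lambda^*+(R-\Lambda\Lambda^*)$ gives the pointwise bounds
$$\|B-R'BR'\|_2\leq2\|BR\|_2\leq2\|B\Lambda\|_2(1+\Delta)+2\|B\|_2\Delta.$$
Similarly, $\|H^2-R'H^2R'\|_2\leq2\|H\|_2\|HR\|_2$. The matrices $H$, $H\Lambda$, $F\Lambda$ and $\Lambda^*\Lambda-I$ are polynomials of degree at most $3$ in Gaussian variables. Any such polynomial $P$ satisfies $(\E\|P\|_2^6)^{1/6}\leq C\|P\|_{L^2}$, by hypercontractivity \cite[Chapter 5]{Jan} applied to its entries and Minkowski's inequality. H\"older's inequality now yields
\begin{gather*}
\|H-R'HR'\|_{L^2}\leq C\delta\|A\|_2,\qquad \|H^2-R'H^2R'\|_{L^2}\leq C\delta\|A\|_2^2,\\
\|F-R'FR'\|_{L^2}\leq C\delta.
\end{gather*}
To finish, multiply \eqref{eq:errors} by $Q$ on both sides and use \eqref{eq:bessel} and \eqref{eq:R}.
\end{proof}

\begin{lemma}\label{lem:ball}
There is an absolute constant $\delta_0\in(0,1]$ such that, if $\delta\leq\delta_0$, then $Q+E\in\cC$ whenever $\|E\|_Q\leq1/16$.
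\end{lemma}

\begin{proof}
Suppose first that $\|E\|_Q\leq1/8$. Write $E=A+Q(I\otimes F)Q$ with $A=QAQ$ and $\|A\|_2+\|F\|_2\leq1/8$. The average of $Q\cT(A)Q$ and $Q(I+2I\otimes F)Q$ is
$$Q+E+\frac12\,Q\left[A^2+\left((A^\Gamma)^2\right)^\Gamma+2I\otimes\tr_1A^2\right]Q,$$
and the last term has norm at most $2\|A\|_2^2\leq1/32$. By Lemma \ref{lem:compress},
$$\dist(Q+E,\cC)\leq\frac1{32}+2C_1\delta\leq\frac1{16}$$
if $\delta_0$ is small enough.

Let $\ell$ be a linear functional of dual norm $1$ which is nonnegative on $\cC$. Choosing $E$ above with $\ell(E)=-1/8$, we find $\ell(Q)-1/8\geq-1/16$. Hence $\ell(Q+E)\geq0$ for all $E$ with $\|E\|_Q\leq1/16$. The separation theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Put $Y=X^\Gamma$, $\eta=\eta(X)\leq1$ and $K=1+\|X\|_2$. We show that $I+Y$ is separable. Let $\Pi_0$ be the spectral projection of $Y$ for the interval $[-1,-1/2]$, and write $Y=Y_1-Y_0$ with $Y_0=-Y\Pi_0$ and $Y_1=Y(I-\Pi_0)$. Then
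$$0\leq Y_0\leq\Pi_0\leq4Y^2.$$
In particular $Y_0$ is a convex combination of projections $\Pi\leq\Pi_0$. It is thus enough to prove that $Q+Y_1$ is separable for each such $\Pi$, where $Q=I-\Pi$. From $\Pi\leq4Y^2$ we get $r\leq4K^2$ and $\|\tr_1\Pi\|\leq4\eta$, so $\delta\leq4K\sqrt\eta\leq\delta_0$ when $c$ is small.

Since $Y_1\geq-I/2$, we can define $A=(I+2Y_1)^{1/2}-I$. It satisfies $A=QAQ$ and $A^2\leq4Y^2$. Hence
$$\|A\|_2\leq2K,\qquad \|\tr_1A^2\|\leq4\eta,\qquad \|\tr_1A^2\|_2\leq4K\sqrt\eta.$$
Applying Lemma \ref{lem:basic}(ii) to the last two terms of $A=Y+Y_0-A^2/2$ gives
$$\|A^\Gamma\|\leq\sqrt\eta+4\eta+2\eta\leq7\sqrt\eta.$$
As $Q(I+A)^2Q=Q+2Y_1$, it follows that
$$\|Q\cT(A)Q-(Q+2Y_1)\|_Q\leq\|A^\Gamma\|\,\|A\|_2+2\|\tr_1A^2\|_2\leq22K\sqrt\eta.$$
By Lemma \ref{lem:compress}, $Q+2Y_1=\Sigma+E$ with $\Sigma\in\cC$ and $\|E\|_Q\leq CK^3\sqrt\eta$. This bound is at most $1/16$ when $c$ is small. Then $2(Q+Y_1)=\Sigma+(Q+E)$ is separable by Lemma \ref{lem:ball}.
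\end{proof}

\section{Comparison of APPT and ASEP}\label{sec:abs}

\subsection{Two spectral functionals}

For Hermitian $X$, let $\alpha(X)$ be the least $t\in\R$ such that $(tI+UXU^*)^\Gamma\geq0$ for all unitaries $U$. Let $\beta(X)$ be the least $t$ such that $tI+UXU^*$ is separable for all $U$. A state which is a positive multiple of $tI+X$ is APPT exactly when $\alpha(X)\leq t$, and ASEP exactly when $\beta(X)\leq t$. Lemma \ref{lem:basic}(iii) gives
\begin{equation}\label{eq:crude}
\alpha(X)\leq\beta(X)\leq p\|X\|.
\end{equation}
If $\alpha(X)>0$, then Theorem \ref{thm:approx}, applied to $UXU^*/\alpha(X)$, gives
\begin{equation}\label{eq:compare}
\beta(X)\leq\alpha(X)+\frac{5p\|X\|^2}{\alpha(X)}.
\end{equation}

We recall Hildebrand's description of $\alpha$ \cite{Hil}. Let $\Omega_p$ be the set of unit vectors in $\R^p$ with nonnegative coordinates. If $\psi$ has Schmidt coefficients $x\in\Omega_p$, the eigenvalues $w_1(x),\dots,w_d(x)$ of $(\psi\psi^*)^\Gamma$ are the numbers $x_i^2$, the numbers $\pm x_ix_j$ for $i<j$, and $d-p^2$ zeros. Now $\alpha(X)$ is the maximum of $-\tr(UXU^*(\psi\psi^*)^\Gamma)$ over unitaries $U$ and unit vectors $\psi$. By von Neumann's trace inequality,
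\begin{equation}\label{eq:hil}
\alpha(X)=\max_{x\in\Omega_p}\ \max_{\pi}\ \left(-\sum_{k=1}^dw_{\pi(k)}(x)\lambda_k(X)\right),
\end{equation}
where $\pi$ runs over the permutations of $\{1,\dots,d\}$.

We use two consequences of this formula. First, take $x$ with $n$ equal nonzero coordinates. An APPT state has $\alpha(\rho)\leq0$, and therefore
\begin{equation}\label{eq:headtail}
\sum_{k=1}^{n(n-1)/2}\lambda_k(\rho)\leq\sum_{k=1}^{n(n+1)/2}\lambda_{d+1-k}(\rho),\qquad 2\leq n\leq p.
\end{equation}
The case $n=p$ is the test used in \cite{CNY}. Second, let $m_1(x)\geq\dots\geq m_{p_-}(x)$ be the products $x_ix_j$ with $i<j$, where $p_-=p(p-1)/2$, and set
$$\alpha_0(X)=\max_{x\in\Omega_p}\sum_{k=1}^{p_-}m_k(x)\left(\lambda_k(X)-\lambda_{d+1-k}(X)\right).$$
By the rearrangement inequality, this is what \eqref{eq:hil} becomes when the numbers $x_i^2$ are replaced by zeros. Since $\sum x_i^2=1$,
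\begin{equation}\label{eq:alpha0}
|\alpha(X)-\alpha_0(X)|\leq\|X\|.
\end{equation}

\subsection{APPT states with nearly equal eigenvalues}

To apply Theorem \ref{thm:exact}, we need to know that the APPT property controls the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:HS}
If $\rho$ is APPT, then $\|d\rho-I\|_2\leq18\sqrt{q/p}$.
\end{lemma}

\begin{proof}
Let $X=d\rho-I$. Inequality \eqref{eq:headtail} with $n=2$ gives $\lambda_1(\rho)\leq3/d$, so $\|X\|\leq2$. Since $\alpha(X)\leq1$, we get $\alpha_0(X)\leq3$. The numbers $y_k=\lambda_k(X)-\lambda_{d+1-k}(X)$, for $k\leq d/2$, are nonnegative and nonincreasing. If $\mu$ is a median of the eigenvalues of $X$, then $\tr X=0$ implies
$$\|X\|_2^2\leq\|X-\mu I\|_2^2\leq\sum_{k\leq d/2}y_k^2.$$

Let $n=\lfloor p/2\rfloor\geq p/3$, and let $B$ be the $n\times n$ matrix with entries $B_{ij}=y_{(i-1)n+j}$. For $u,v\in\Omega_n$, take $x=(u,v)/\sqrt2$, completed by a zero if $p$ is odd. The rearrangement inequality gives $\frac12u^TBv\leq\alpha_0(X)$. As $B$ has nonnegative entries, $\|B\|\leq6$.

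The first row of $B$ thus has squared length at most $36$. Applying $B$ to the constant unit vector shows that $\sum_in\,y_{in}^2\leq36$, and row $i+1$ has squared length at most $n\,y_{in}^2$. Hence $\sum_{k\leq n^2}y_k^2\leq72$. By monotonicity, $\sum_{k\leq d/2}y_k^2\leq72d/(2n^2)\leq324\,q/p$.
\end{proof}

\begin{proof}[Proof of Theorem C(i)]
Let $X=d\,U\rho U^*-I$ with $U$ unitary. Then $I+X^\Gamma\geq0$, and Lemma \ref{lem:HS} gives
$$\eta(X)(1+\|X\|_2)^6\leq19^6\,\|d\rho-I\|^2\,q^3/p^2.$$
So Theorem \ref{thm:exact} applies if $c$ is small enough.
\end{proof}

The volumes of the two sets of spectra have been studied in \cite{AKW,Tran}. For fixed $p$ and $q\to\infty$, they are known to have the same order \cite{Tran}. In the balanced case we can show that their ratio tends to $1$.

\begin{corollary}\label{cor:volume}
Let $p=q$. With respect to Lebesgue measure on the probability simplex, the proportion of APPT spectra which are absolutely separable is at least $1-Ce^{-c\sqrt p}$.
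\end{corollary}

\begin{proof}
The unordered APPT spectra form a convex body in the simplex, invariant under permutations of the coordinates. Let $\nu$ be uniformly distributed on it, and put $X_k=d\nu_k-1$. By symmetry and Lemma \ref{lem:HS}, $\E X_k^2\leq324/p^2$. Each $X_k$ has a log-concave law, so Borell's lemma \cite{Bor} gives $\P(|X_k|>t/p)\leq Ce^{-ct}$ for all $t>0$. Take $t$ to be a small multiple of $\sqrt p$, sum over the $p^2$ values of $k$, and apply Theorem C(i).
\end{proof}

\section{Computation of the threshold}\label{sec:threshold}

Let $G$ be a $d\times s$ matrix with independent standard complex Gaussian entries, and put
$$W=GG^*,\qquad Z=\frac{W-sI}{\sqrt{ds}}.$$
The state $\rho=W/\tr W$ has law $\mu_{d,s}$ \cite{ZS}, and it is a positive multiple of $\sqrt{s/d}\,I+Z$. Therefore
\begin{equation}\label{eq:reduction}
\rho\text{ is APPT}\iff\alpha(Z)\leq\sqrt{s/d},\qquad \rho\text{ is ASEP}\iff\beta(Z)\leq\sqrt{s/d}.
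\end{equation}
We first evaluate $\alpha$ and $\beta$ on matrices whose spectrum is close to semicircular.

\subsection{The function $\kappa$}

For an integrable function $h\geq0$ on $[0,1]^2$, write $\cI_\tau(h)=\int_0^1h^*(t)\gamma(\tau t)\,dt$. Rearrangement is a contraction in $L^1$, so
\begin{equation}\label{eq:lip}
|\cI_\tau(h)-\cI_\tau(h')|\leq2\|h-h'\|_{L^1}.
\end{equation}
For $x\in\Omega_n$, let $f_x$ be the function equal to $\sqrt n\,x_i$ on $((i-1)/n,i/n]$, and let $\kappa_n(\tau)=\max_{x\in\Omega_n}\cI_\tau(f_x\otimes f_x)$. In our notation, the lower bound of \cite{CNY} is $4C_\tau=(\int_0^1\gamma(\tau t)\,dt)^2$, which corresponds to the choice $f=1$.

\begin{proposition}\label{prop:kappa}
The function $\kappa$ is continuous and nonincreasing, with $\kappa(0)=2$ and $\kappa(1)=1$. It satisfies $\kappa(\tau)^2>4C_\tau$ for $0<\tau\leq1$, and $\kappa(\tau)^2<\min(4,1/\tau)$ for $0<\tau<1$. For all $n$ and $\tau$,
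\begin{equation}\label{eq:kappan}
\kappa_n(\tau)\leq\kappa(\tau)\leq\kappa_n(\tau)+4/\sqrt n.
\end{equation}
\end{proposition}

\begin{proof}
For $f$ as in \eqref{eq:kappa}, the function $(f\otimes f)^*$ has norm $1$ in $L^2$ and norm at most $1$ in $L^1$. Since $\gamma$ is decreasing and uniformly continuous, with $\gamma(0)=2$, it follows that $\kappa$ is nonincreasing and continuous, with $\kappa(0)=2$. By the Cauchy--Schwarz inequality,
$$\kappa(\tau)^2\leq\frac1\tau\int_0^\tau\gamma(t)^2\,dt.$$
As $\int_0^1\gamma^2=\E S^2=1$, this gives the strict upper bound for $0<\tau<1$, and also $\kappa(1)\leq1$.

For the strict lower bound, let $f$ take the values $(1\pm u)/\sqrt{1+u^2}$ on the two halves of $[0,1]$. At $u=0$ we have $\cI_\tau(f\otimes f)^2=4C_\tau$. The right derivative of $\cI_\tau(f\otimes f)$ at $u=0$ is
$$2\int_0^{1/4}\gamma(\tau t)\,dt-2\int_{3/4}^1\gamma(\tau t)\,dt>0.$$

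To prove $\kappa(1)\geq1$, we write $|S|$ as a product of two independent, identically distributed variables. This rests on the classical infinite divisibility of the logarithm of a beta variable. The variable $S^2/4$ has the beta law with parameters $(1/2,3/2)$. Hence, for $u\geq0$,
$$\E(S^2/4)^u=\frac{\Gamma(u+1/2)}{\Gamma(1/2)\Gamma(u+2)}=\exp\left(-\int_0^\infty(1-e^{-uy})\,\frac{e^{-y/2}-e^{-2y}}{y(1-e^{-y})}\,dy\right).$$
The second equality follows by taking logarithmic derivatives and using Gauss's integral for the digamma function. The right side is the Laplace transform of a subordinator at time $1$. Let $T$ be the value of this subordinator at time $1/2$, and let $\xi,\xi'$ be independent copies of $\sqrt2\,e^{-T/2}$. Then $\xi\xi'$ has the law of $|S|$, and $(\E\xi^2)^2=\E S^2=1$. The quantile function $f$ of $\xi$ is thus admissible in \eqref{eq:kappa}, and $(f\otimes f)^*=\gamma$. So $\kappa(1)\geq\int_0^1\gamma^2=1$.

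The first inequality in \eqref{eq:kappan} is clear. For the second, we may take $f$ nonincreasing in \eqref{eq:kappa}. Let $g=f(i/n)$ on $((i-1)/n,i/n]$. Then $0\leq g\leq f$ and
$$\|f-g\|_{L^1}\leq\int_0^{1/n}f\leq n^{-1/2},\qquad\text{so}\qquad\|f\otimes f-g\otimes g\|_{L^1}\leq2n^{-1/2}.$$
Since $g=af_x$ for some $a\in[0,1]$ and $x\in\Omega_n$, the claim follows from \eqref{eq:lip}.
\end{proof}

Define $\theta:[0,1]\to[-2,2]$ by $\P(S>\theta(t))=t$. It is continuous and decreasing, with $\theta(1-t)=-\theta(t)$ and $\gamma(t)=\theta(t/2)$.

\begin{lemma}\label{lem:limit}
Let $0<\delta\leq1/2$, and let $X$ be Hermitian with $|\lambda_k(X)-\theta(k/d)|\leq\delta$ for all $k$. Then $\alpha(X)/p$ and $\beta(X)/p$ are both within $\delta+o(1)$ of $\kappa(p/q)$ as $p\to\infty$, uniformly in $q$ and $X$.
\end{lemma}

\begin{proof}
Put $\tau=p/q=p^2/d$. For $x\in\Omega_p$, let $h_x$ be obtained from $f_x\otimes f_x$ by setting it to zero on the $p$ diagonal squares of the grid. Then $\|f_x\otimes f_x-h_x\|_{L^1}=1/p$. The function $h_x^*$ equals $p\,m_k(x)$ on the interval $D_k=(2(k-1)/p^2,2k/p^2)$ for $k\leq p_-$, and vanishes to the right of these intervals. Thus
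$$p\,\cI_\tau(h_x)=\sum_{k=1}^{p_-}m_k(x)\,\frac1{|D_k|}\int_{D_k}2\gamma(\tau t)\,dt.$$
For $t\in D_k$ we have $(k-1)/d<\tau t/2<k/d$. If $\omega$ is the modulus of continuity of $\theta$, it follows that
$$|\lambda_k(X)-\lambda_{d+1-k}(X)-2\gamma(\tau t)|\leq2\delta+2\omega(p^{-2}).$$
Since $2\sum_km_k(x)\leq(\sum x_i)^2\leq p$, we deduce with \eqref{eq:lip} that
$$|\alpha_0(X)/p-\kappa_p(\tau)|\leq\delta+\omega(p^{-2})+2/p.$$
As $\|X\|\leq3$, the claim for $\alpha$ follows from \eqref{eq:alpha0} and \eqref{eq:kappan}. Since $\kappa\geq1$, we then have $\alpha(X)\geq p/4$ for large $p$. Now \eqref{eq:crude} and \eqref{eq:compare} give $0\leq\beta(X)-\alpha(X)\leq180$.
\end{proof}

\subsection{The sharp transition}

Along a sequence of parameters with $d\to\infty$, we say that a convergence is \emph{exponentially fast} if, for every $\delta>0$, there is $b>0$ such that a deviation larger than $\delta$ has probability at most $e^{-bd}$ for all large $d$. We need the following standard facts about Wishart matrices.

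\begin{proposition}\label{prop:wishart}
Let $d\to\infty$. The following convergences are exponentially fast.
\begin{itemize}
\item[(i)] If $s/d\to y\in[1,\infty)$, then for every fixed $k$,
$$\lambda_k(W)/d\to(\sqrt y+1)^2,\qquad \lambda_{d+1-k}(W)/d\to(\sqrt y-1)^2.$$
\item[(ii)] If $s/d\to\infty$, then $\max_k|\lambda_k(Z)-\theta(k/d)|\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
In (i), convergence in probability follows from the Marchenko--Pastur theorem and the convergence of the extreme eigenvalues to the edges of the support \cite{BS}. In (ii), the empirical spectral distribution of $Z$ tends to the semicircle law \cite{BY}, and its extreme eigenvalues tend to $\pm2$ \cite[Theorem A]{CNY}. Since $\theta$ is continuous and monotone, this gives (ii) in probability.

Each $\sigma_k=\lambda_k(W)^{1/2}$ is a $1$-Lipschitz function of $G$. By Gaussian concentration \cite{Ver}, all the $\sigma_k$ are within $\delta\sqrt d$ of their medians outside an event of probability at most $2de^{-c\delta^2d}$. This gives the rate in (i). For (ii), put $\zeta_k=2(\sigma_k-\sqrt s)/\sqrt d$, so that
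$$\zeta_k=2\sqrt{s/d}\left(\Big(1+\sqrt{d/s}\,\lambda_k(Z)\Big)^{1/2}-1\right),\qquad \lambda_k(Z)=\zeta_k+\tfrac14\sqrt{d/s}\,\zeta_k^2.$$
By the first formula, the median of $\zeta_k$ is $\theta(k/d)+o(1)$ uniformly in $k$. Concentration and the second formula then give the rate.
\end{proof}

\begin{proof}[Proof of Theorem B]
The assertions about $\kappa$ are in Proposition \ref{prop:kappa}. Suppose that (i) or (ii) fails for some $\e$. Then there is a sequence of triples $(p,q,s)$ with $d\to\infty$, all satisfying the hypothesis of the same item, along which the conclusion fails with probability at least $e^{-o(d)}$. Passing to a subsequence, we may assume that $s/d\to y\in[0,\infty]$, and that $p$ is constant or tends to infinity. We obtain a contradiction by showing that the failure probability is exponentially small along this subsequence.

Put $y_n=(n+\sqrt{n^2-1})^2$ for $n\geq2$. By Proposition \ref{prop:kappa}, we always have $s_*\geq p^2d/4\geq d$. Moreover $s_*/d\to y_p$ if $p$ is constant, and $\sqrt{s_*/d}\sim p\,\kappa(p/q)$ if $p\to\infty$. For finite $y\geq1$, the quantity
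\begin{equation}\label{eq:sign}
(n+1)(\sqrt y-1)^2-(n-1)(\sqrt y+1)^2=2\left(y+1-2n\sqrt y\right)
\end{equation}
has the sign of $y-y_n$.

\emph{Case $y<1$.} We are under the hypothesis of (ii). For large $d$, the state $\rho$ has at least three zero eigenvalues, so \eqref{eq:headtail} fails for $n=2$.

\emph{Case $1\leq y<\infty$.} Under the hypothesis of (ii), there is a fixed $n$ with $y<y_n$ and $n\leq p$ for large $d$. By Proposition \ref{prop:wishart}(i) and \eqref{eq:sign}, inequality \eqref{eq:headtail} fails outside an event of exponentially small probability. Under the hypothesis of (i), $p$ must be constant and $y>y_p$, so $2p\sqrt y<y+1$. The norm of $W/d-(y+1)I$ tends to $2\sqrt y$ exponentially fast. Hence \eqref{eq:crude} shows that $\rho$ is ASEP outside an event of exponentially small probability.

\emph{Case $y=\infty$.} Fix $\delta=\e/10$. By Proposition \ref{prop:wishart}(ii), we may restrict to the event where $|\lambda_k(Z)-\theta(k/d)|\leq\delta$ for all $k$. If $p$ is constant, we are under the hypothesis of (i), and $\beta(Z)\leq3p\leq\sqrt{s/d}$ for large $d$. If $p\to\infty$, Lemma \ref{lem:limit} and $\kappa\geq1$ give, for large $d$,
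$$\sqrt{(1-\e)s_*/d}<\alpha(Z)\leq\beta(Z)<\sqrt{(1+\e)s_*/d}.$$
In both situations the conclusion follows from \eqref{eq:reduction}.
\end{proof}

\subsection{The critical window and the entanglement threshold}

The two remaining results use only a crude bound on $Z$ and $Z^\Gamma$, which follows from a standard net argument.

\begin{lemma}\label{lem:net}
If $s\geq d$, then $\max(\|Z\|,\|Z^\Gamma\|)\leq C_0$ with probability at least $1-e^{-d}$.
\end{lemma}

\begin{proof}
Let $M$ be Hermitian with $\|M\|_2=1$. By unitary invariance, $\sqrt{ds}\,\tr(ZM)$ has the law of $\sum_{j\leq s}\sum_{k\leq d}\lambda_k(M)(\xi_{jk}-1)$, where the $\xi_{jk}$ are independent exponential variables of mean $1$. For $u\geq1$, Bernstein's inequality \cite{Ver} gives
$$\P(|\tr(ZM)|>u)\leq2\exp\left(-c\min(u^2d,u\sqrt{ds})\right)\leq2e^{-cud}.$$
Apply this to $M=\psi\psi^*$ and $M=(\psi\psi^*)^\Gamma$, for $\psi$ in a $1/4$-net of the unit sphere of $\C^d$ with at most $9^{2d}$ points. The norm of a Hermitian matrix is at most twice the maximum modulus of its quadratic form on the net. It therefore suffices to take for $u$ a large constant.
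\end{proof}

\begin{proof}[Proof of Theorem C(ii)]
The hypothesis forces $p\geq c^{-3}$, so we may assume that $p$ is large. If $s\leq p^2d/8$, then $s\leq s_*/2$, and Theorem B(ii) applies. Otherwise $t=\sqrt{s/d}\geq p/3$. We have $d\rho=(tI+Z)/(t+d^{-1}\tr Z)$, so on the event of Lemma \ref{lem:net},
$$\|d\rho-I\|\leq\frac{2C_0}{t-C_0}\leq\frac Cp\leq Cc^{3/2}\,p\,q^{-3/2}.$$
If $c$ is small enough, Theorem C(i) shows that on this event $\rho$ is ASEP whenever it is APPT.
\end{proof}

Finally, we turn to ordinary separability. By \cite{ASY}, it has a threshold $s_0(p,q)$, and $s_0(p,q)\geq cpd$. Theorem \ref{thm:approx} supplies the matching upper bound.

\begin{corollary}\label{cor:sep}
If $s\geq Cpd$, a random state on $\C^p\otimes\C^q$ with law $\mu_{d,s}$ is separable with probability at least $1-e^{-d}$. Consequently, the entanglement threshold is of order exactly $p^2q$.
\end{corollary}

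\begin{proof}
On the event of Lemma \ref{lem:net}, the matrix $X=Z/(C_0\sqrt p)$ satisfies $I+X^\Gamma\geq0$ and $\eta(X)\leq1$. By Theorem \ref{thm:approx}, $6C_0\sqrt p\,I+Z$ is separable. Hence $\rho$ is separable as soon as $s\geq36C_0^2\,pd$.
\end{proof}

\end{document}
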